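\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Growth of distributionally irregular functions]{Growth of distributionally irregular functions: the critical rates for entire and harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $1\leq p\leq\infty$, the critical $L^p$-growth of the entire functions that are distributionally irregular for the differentiation operator. This solves a problem of Bernal-Gonz\'alez and Bonilla. In fact we characterize all the admissible majorants, with no regularity assumption. We also find the critical $L^p$-growth of the harmonic functions on $\mathbb{R}^N$ that are irregular or distributionally irregular for a partial derivative.
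\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a continuous linear operator on a Fr\'echet space $X$. A vector $x\in X$ is called \textit{irregular} if its orbit $(T^nx)$ is unbounded and has a subsequence tending to $0$. A much stronger notion arises if each of these two behaviors must occupy, now and then, almost all of the elapsed time. For $A\subset\mathbb{N}$, write
$$\underline{d}(A)=\liminf_{n\to\infty}\frac{\#(A\cap[1,n])}{n}\quad\hbox{and}\quad\overline{d}(A)=\limsup_{n\to\infty}\frac{\#(A\cap[1,n])}{n}.$$
The vector $x$ is \textit{distributionally irregular} if there are sets $A,B\subset\mathbb{N}$ with $\overline{d}(A)=\overline{d}(B)=1$ and a continuous seminorm $\Vert\cdot\Vert$ on $X$ such that $T^nx\to0$ along $A$ and $\Vert T^nx\Vert\to\infty$ along $B$. These vectors were introduced in \cite{BBMGP}, and an operator has one exactly when it is distributionally chaotic \cite{BBMP}. A basic example is the differentiation operator $D:f\mapsto f'$ on the space $H(\mathbb{C})$ of entire functions. We measure the size of $f\in H(\mathbb{C})$ by
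$$M_p(f,r)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^pd\theta\right)^{1/p}\ (1\leq p<\infty),\qquad M_\infty(f,r)=\max_{|z|=r}|f(z)|.$$
The letter $q\in[1,\infty]$ always denotes the conjugate exponent of $p$. Given $p$, we call $\Psi(r)$ a \textit{critical rate} for a class of functions if no member $f$ of the class satisfies $M_p(f,r)=O(\Psi(r))$ as $r\to\infty$ whereas, for any function $\varphi$ tending to infinity, some member satisfies $M_p(f,r)\leq\varphi(r)\Psi(r)$ for all large $r$. For irregular functions this rate was found by Bernal-Gonz\'alez and Bonilla.

\begin{theorem}{\rm\textbf{(\cite{BB})}}
For $1\leq p\leq\infty$, the rate $e^rr^{-1/2}$ is critical for the $D$-irregular entire functions.
\end{theorem}

They also gave first estimates for distributionally irregular functions, which Gilmore, Mart\'inez-Gim\'enez and Peris improved as follows.

\begin{theorem}{\rm\textbf{(\cite[Theorem 3.1]{GMP})}}\label{thmGMP}
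Let $1\leq p\leq\infty$.
\begin{enumerate}
\item For any $\varphi$ tending to infinity, there is a $D$-distributionally irregular entire function $f$ with $M_p(f,r)\leq\varphi(r)e^rr^{-1/(2\max(2,p))}$ for all large $r$.
\item No $D$-distributionally irregular entire function satisfies $M_p(f,r)=O(e^rr^{-1/(2\min(2,p))})$.
\end{enumerate}
\end{theorem}

The two exponents agree only for $p=2$. For the maximum modulus, everything between $e^rr^{-1/4}$ and $e^r$ is left undecided. Finding the critical rate is \cite[Problem 12]{BB}, and it is asked again in \cite[Question 1]{GMP}. We solve this problem: for every $1\leq p\leq\infty$ the critical rate is
$$\frac{e^r}{r^{1/(2\min(2,p))}}$$
(Theorem \ref{critical}). The exponent is the one known for frequently hypercyclic functions \cite{BBG,BoBo,DS}, as was suggested in \cite{GMP}. This is a special case of a complete description of the possible growth, given in Theorem \ref{criterion}. If $\Phi$ is an \textit{arbitrary} positive function on $[1,\infty)$, then some distributionally irregular $f$ satisfies $M_p(f,r)\leq\Phi(r)$ for all $r\geq1$ if and only if
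$$\frac{n!}{n^{1/(2\max(2,q))}}\ \inf_{r\geq1}\frac{\Phi(r)}{r^n}$$
tends to infinity along a set of upper density one.

One can ask the same question for $\partial_1=\partial/\partial x_1$ acting on the harmonic functions on $\mathbb{R}^N$, $N\geq3$. Quadratic means on spheres were studied in \cite{AA} for hypercyclic functions, in \cite{BBG,GST} for frequently hypercyclic functions, and in \cite[Section 4]{GMP} for irregular and distributionally irregular functions. We treat the last two classes for all $1\leq p\leq\infty$, claiming no novelty for $p=2$. Set
$$\alpha=\frac{N-2}4+\frac{N-1}{2\min(2,p)}\quad\hbox{and}\quad p_c=\frac{2(N-1)}N.$$
According to Theorems \ref{harmlower}, \ref{harmupper} and \ref{irregular}, the critical rate is:
\begin{itemize}
\item $e^rr^{-\alpha}$ for distributionally irregular harmonic functions;
\item $e^rr^{-\alpha}$, $e^rr^{-(N-1)/2}(\log r)^{-1/q}$ or $e^rr^{-(N-1)/2}$ for irregular harmonic functions, according as $p<p_c$, $p=p_c$ or $p>p_c$.
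\end{itemize}
Here the analogy with hypercyclicity breaks down. For $p<p_c$, a distributionally irregular harmonic function can be smaller, by a power of $r$, than a bound which no hypercyclic function satisfies (Remark \ref{remhc}).

Our constructions rest on an idea of Mouze and Munnier \cite[Section 5]{MM}. A property expressed by upper densities only has to be realized on a sequence of windows, which may be as sparse as we like. If the windows are filled with blocks of minimal $L^p$-norm, the excess over the critical rate can be made arbitrarily small. They applied this to $\mathcal{U}$-frequently hypercyclic functions of Taylor shifts; see also \cite{Mouze} for the operator $D$. The use of Rudin-Shapiro blocks placed between consecutive squares is due to Drasin and Saksman \cite{DS}. In these works the orbit is controlled on a small proportion of each window. We need a proportion tending to one, and blocks that are selected according to $\Phi$. On the other hand only the size of the coefficients matters here, so that a dilation can replace the multiplier estimates. Our necessary condition is a localized form of the Hausdorff-Young argument of \cite{BBG,GMP}. The harmonic case is reduced to the plane, in one direction by the Poisson formula and the Phragm\'en-Lindel\"of principle, and in the other by the classical integral of Laplace for axially symmetric potentials.

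Section \ref{seclower} contains the necessary condition for entire functions and Section \ref{secconstr} the matching construction. Harmonic functions are the subject of Section \ref{secharm}, and Section \ref{secirr} completes the irregular case, including $p=p_c$.

We write $A\lesssim B$, or $B\gtrsim A$, if $A\leq CB$ with a constant $C$ depending only on $p$ and $N$, unless another dependence is indicated.

\section{Growth of distributionally irregular entire functions}\label{seclower}
Fix $1\leq p\leq\infty$. For a function $\Phi:[1,\infty)\to(0,\infty)$ we put
$$\kappa=\frac1{\max(2,q)}\in[0,\tfrac12],\qquad w_n(r)=\frac{r^n}{n!},\qquad u_n(\Phi)=n^{-\kappa/2}\inf_{r\geq1}\frac{\Phi(r)}{w_n(r)}\quad(n\geq1).$$
Two elementary lemmas will serve in both directions.

\begin{lemma}\label{dens}
\begin{enumerate}
\item A real sequence $(u_n)$ tends to $+\infty$ along some set of upper density one if and only if $\underline{d}(\{n:u_n<L\})=0$ for every $L$.
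\item Let $E,E'\subset\mathbb{N}$ and $A,\eta>0$. Assume that $\#(E'\cap[n-A\sqrt n,n+A\sqrt n])\geq\eta\sqrt n$ for all large $n\in E$. If $\underline{d}(E)>0$, then $\underline{d}(E')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is clearly necessary. If it holds, choose $n_j\geq jn_{j-1}$ with $\#\{n\leq n_j:u_n<j\}\leq n_j/j$ and take the union of the sets $\{n_{j-1}<n\leq n_j:u_n\geq j\}$.

(2) If $n\geq4A^2$ and $|m-n|\leq A\sqrt n$, then $n/2\leq m\leq2n$. So, for a given $m$, the sum of $n^{-1/2}$ over these $n$ is at most a constant $C_A$. Dividing the hypothesis by $\sqrt n$ and summing, we get $\eta\,\#(E\cap[n_0,M])\leq C_A\#(E'\cap[1,2M])$ for some $n_0$ and all $M$.
\end{proof}

\begin{lemma}\label{onesided}
Let $n\geq1$ and $r>0$. Let $J(n,r)$ be the set of integers in $[n,n+\sqrt n]$ if $r\geq n$, and in $[n-\sqrt n,n]$ if $r<n$. Then $w_m(r)\geq e^{-1}w_n(r)$ for all $m\in J(n,r)$, and every entire function $f$ satisfies
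$$\frac1{\#J(n,r)}\sum_{m\in J(n,r)}|f^{(m)}(0)|\leq e\,n^{-\kappa/2}\,\frac{M_p(f,r)}{w_n(r)}.$$
\end{lemma}

\begin{proof}
Let $1\leq j\leq\sqrt n$. For $r\geq n$ and $r<n$ respectively, we have
$$\frac{w_{n+j}(r)}{w_n(r)}\geq\prod_{i=1}^j\Big(1+\frac in\Big)^{-1}\geq e^{-1},\qquad\frac{w_{n-j}(r)}{w_n(r)}\geq\prod_{i=0}^{j-1}\Big(1-\frac in\Big)\geq\frac12.$$
By the Hausdorff-Young inequality, the $\ell^{\max(2,q)}$-norm of $(f^{(m)}(0)w_m(r))_m$ is at most $M_{\min(2,p)}(f,r)\leq M_p(f,r)$. We conclude by H\"older's inequality, since $\#J(n,r)\geq\sqrt n$.
\end{proof}

\begin{theorem}\label{necessary}
Let $f$ be a $D$-distributionally irregular entire function with $M_p(f,r)\leq\Phi(r)$ for all $r\geq1$. Then $u_n(\Phi)$ tends to infinity along a set of upper density one.
\end{theorem}

\begin{proof}
Otherwise $E=\{n:u_n(\Phi)<L\}$ has positive lower density for some $L>0$. Write $a_m=f^{(m)}(0)$ and fix $R>0$. For $n\in E$, choose $r\geq1$ with $\Phi(r)<Ln^{\kappa/2}w_n(r)$. Since
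$$0<M_p(f,1)\leq\Phi(r)\leq Ln^{1/4}(er/n)^n,$$
we have $r\geq n/3$ if $n$ is large. Put $J=J(n,r)$. Lemma \ref{onesided} gives $\sum_{m\in J}|a_m|\leq eL\#J$.

Let $s=\lfloor\#J/2\rfloor$ and let $J'$ be $J$ without its last $s$ elements. For $m\in J'$ and $i\geq0$, the Cauchy estimates and Lemma \ref{onesided} yield
$$|a_{m+i}|\leq\frac{\Phi(r)}{w_{m+i}(r)}\leq eLn^{1/4}\frac{w_m(r)}{w_{m+i}(r)}=eLn^{1/4}\frac{(m+i)!}{m!\,r^i}.$$
As $m\leq2n$ and $r\geq n/3$, we obtain for all large $n\in E$
$$\sum_{i>s}|a_{m+i}|\frac{R^i}{i!}\leq\frac{eLn^{1/4}}{2^s}\sum_{i\geq0}\binom{m+i}i\Big(\frac{2R}r\Big)^i=\frac{eLn^{1/4}}{2^s}\Big(1-\frac{2R}r\Big)^{-m-1}\leq1.$$
For $0\leq i\leq s$ the index $m+i$ lies in $J$. Therefore
$$\sum_{m\in J'}M_\infty(D^mf,R)\leq e^R\sum_{m\in J}|a_m|+\#J'\leq C\#J',\qquad C=2e^{R+1}L+1.$$
Thus the set $E'=\{m:M_\infty(D^mf,R)\leq2C\}$ contains half of $J'$, hence at least $\sqrt n/4$ points of $[n-\sqrt n,n+\sqrt n]$. By Lemma \ref{dens}, $\underline{d}(E')>0$. Since $R$ is arbitrary, $f$ is not distributionally irregular, a contradiction.
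\end{proof}

\section{Optimal growth of entire functions: a constructive proof}\label{secconstr}

\subsection{Some polynomial blocks}\label{subblocks}
The blocks depend on an integer $N\geq2$. For entire functions we take $N=2$. Later $N$ will be the dimension.

By the Rudin-Shapiro theorem \cite{Rudin}, for each $\ell\geq1$ there is a polynomial $S_\ell$ of degree $\ell-1$ with coefficients $\pm1$ and $M_\infty(S_\ell,1)\leq5\sqrt\ell$. We also use the kernels of Fej\'er-Jackson type
$$B_\ell(z)=\ell^{1-N}(1+z+\dots+z^{\ell-1})^N.$$
For $k>2N$ we define a polynomial of degree at most $2k$ by
$$Q_k(z)=\begin{cases}(1-z^2)^NS_{\lfloor(2k+1)/(2N+1)\rfloor}(z^{2N+1})&\hbox{if }2\leq p\leq\infty,\\ B_{\lfloor2k/N\rfloor}(z)&\hbox{if }1\leq p<2.\end{cases}$$

\begin{lemma}\label{polys}
\begin{enumerate}
\item For $t\geq0$ and $0\leq\theta\leq\pi$,
\begin{align}
|B_\ell(te^{i\theta})|&\lesssim\max(1,t)^{N(\ell-1)}\,\ell\,(1+\ell\theta)^{-N},\label{estB}\\
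|Q_k(te^{i\theta})|&\lesssim\max(1,t)^{2k}\sqrt k\,(\sin\theta+|1-t|)^N\qquad\hbox{if }p\geq2.\label{estS}
\end{align}
In particular $M_p(Q_k,1)\lesssim k^\kappa$ for every $p$.
\item The coefficients $b_i$ of $Q_k$ satisfy $|b_i|\leq2^N$. If $0<\eta\leq1/2$, then $\max_{0\leq l\leq2N}|b_{i+l}|\gtrsim\eta^{N-1}$ for all $i\in\{0,\dots,2k\}$ with at most $2\eta k+4N+2$ exceptions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z=te^{i\theta}$. If $t\leq1$, then $|1+\dots+z^{\ell-1}|\leq\min(\ell,2/|1-z|)$ and $|1-z|\gtrsim\theta$, which gives (\ref{estB}). For $t>1$ use $B_\ell(z)=z^{N(\ell-1)}B_\ell(1/z)$. The estimate (\ref{estS}) follows from $|S_\ell(z)|\leq5\sqrt\ell\max(1,t)^{\ell-1}$ and
\begin{equation}\label{estzero}
|1-z^2|\lesssim\max(1,t)(\sin\theta+|1-t|).
\end{equation}
Taking $t=1$ and integrating, we get the bound on $M_p(Q_k,1)$.

(2) For $p\geq2$ the coefficients form consecutive signed copies of those of $(1-z^2)^N$, each copy beginning with $\pm1$, and the claim is clear. The coefficients of $B_\ell$ lie in $[0,1]$ and are symmetric and unimodal, being a convolution of such sequences. For $i\leq\ell-1$ the $i$-th one is $\ell^{1-N}\binom{i+N-1}{N-1}\gtrsim(i/\ell)^{N-1}$. Hence, for $p<2$ and $\ell=\lfloor2k/N\rfloor$, we have $b_i\gtrsim\eta^{N-1}$ whenever $\eta\ell\leq i\leq N(\ell-1)-\eta\ell$.
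\end{proof}

Let $I_k=\{k^2,\dots,k^2+2k\}$. To a polynomial $Q=\sum b_iz^i$ of degree at most $2k$ we attach the block
$$F_k[Q](z)=\frac{z^{k^2}}{(k^2)!}\,Q\Big(\frac z{k^2}\Big),$$
and we abbreviate $F_k=F_k[Q_k]$. The Taylor coefficients of $F_k[Q]$ are supported by $I_k$, and
\begin{equation}\label{coeff}
F_k[Q]^{(k^2+i)}(0)=b_i\prod_{l=1}^i\Big(1+\frac l{k^2}\Big),\qquad1\leq\prod_{l=1}^i\Big(1+\frac l{k^2}\Big)\leq e^6\quad(0\leq i\leq2k+1).
\end{equation}
We now arrange the blocks in sparse windows.

\begin{proposition}\label{glue}
For $j\geq1$, let $K_j$ be a set of integers larger than $2N$ such that $\bigcup_{k\in K_j}I_k$ has upper density one. There are finite sets $K_j'\subset K_j$ such that
$$f=\sum_{j\geq1}j\sum_{k\in K_j'}F_k$$
is a $D$-distributionally irregular entire function. Its Taylor coefficients are real.
\end{proposition}

\begin{proof}
Put $t_0=1$. Given $t_{j-1}$, let $s_j=2jt_{j-1}$. Upper densities can be computed along the squares. So we can choose an integer $t_j>s_j$ such that, with $K_j'=K_j\cap[s_j,t_j)$, the set $\bigcup_{k\in K_j'}I_k\subset[s_j^2,t_j^2)$ has at least $(1-1/j)t_j^2$ elements. The blocks have disjoint supports. By (\ref{coeff}), the numbers $a_m=f^{(m)}(0)$ satisfy $|a_m|\lesssim m$, so $f$ is entire.

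Let $t_{j-1}^2\leq n\leq s_j^2/2$. Then $a_m=0$ for $n\leq m<s_j^2$, and $m\leq2(m-n)$ for $m\geq s_j^2$. Hence, for every $R>0$,
\begin{equation}\label{small}
M_\infty(D^nf,R)\lesssim\sum_{i\geq s_j^2/2}\frac{iR^i}{i!}\longrightarrow0\quad\hbox{as }j\to\infty.
\end{equation}
These integers $n$ form a set of upper density one.

Next, $M_\infty(D^nf,1)\geq|a_{n+l}|/l!$ for all $l$. We apply (\ref{coeff}) and Lemma \ref{polys} with $\eta=\frac12j^{-1/N}$. For $k\in K_j'$ we obtain $M_\infty(D^nf,1)\gtrsim j^{1/N}$ for all $n\in I_k$, except for a proportion at most $\eta+(4N+2)/s_j$ of them. This proportion tends to $0$ as $j\to\infty$. Thus $M_\infty(D^nf,1)\to\infty$ along a set of upper density one.
\end{proof}

\subsection{Admissible majorants and the critical rate}
The next estimate does not depend on the number of blocks. This is what allows us to dispense with any regularity of $\Phi$.

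\begin{lemma}\label{sumblocks}
There is a constant $C_0$, depending only on $p$, with the following property. If $L>0$ and $K$ is a finite set of integers larger than $2N$ such that $u_{k^2}(\Phi)\geq L$ and $u_{(k+1)^2}(\Phi)\geq L$ for all $k\in K$, then
$$\sum_{k\in K}M_p(F_k,r)\leq\frac{C_0}L\,\Phi(r)\quad\hbox{for all }r\geq1.$$
\end{lemma}

\begin{proof}
Fix $r\geq1$ and put $v_k=k^\kappa w_{k^2}(r)$. The means of $Q_k$ and of $z^{2k+1}Q_k(1/z)$ increase with the radius. With Lemma \ref{polys} and the bound on the product in (\ref{coeff}), this gives
$$M_p(F_k,r)\leq w_{k^2}(r)\max(1,r/k^2)^{2k+1}M_p(Q_k,1)\lesssim v_k+v_{k+1}.$$
By hypothesis, $v_k$ and $v_{k+1}$ are at most $\Phi(r)/L$ for $k\in K$. If $k\geq\sqrt r$, then
$$\frac{v_{k+1}}{v_k}\leq\sqrt2\prod_{i=1}^{2k+1}\Big(1+\frac i{k^2}\Big)^{-1}\leq\frac{\sqrt2}3<\frac12,$$
while if $2\leq k+1\leq\sqrt r$, then
$$\frac{v_{k+1}}{v_k}\geq\prod_{i=0}^{2k}\Big(1-\frac i{(k+1)^2}\Big)^{-1}\geq1+\frac{k(2k+1)}{(k+1)^2}\geq\frac74.$$
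Summing two geometric series, we see that the sum of the $v_k$ over any finite set is at most $5$ times its largest term. It remains to apply this to $K$ and to $K+1$.
\end{proof}

\begin{theorem}\label{criterion}
Let $1\leq p\leq\infty$ and let $\Phi:[1,\infty)\to(0,\infty)$ be any function. The following assertions are equivalent.
\begin{enumerate}
\item There is a $D$-distributionally irregular entire function $f$ with $M_p(f,r)\leq\Phi(r)$ for all $r\geq1$.
\item The sequence $u_n(\Phi)$ tends to infinity along a set of upper density one.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{necessary} shows that (1) implies (2). Assume (2), write $u_n=u_n(\Phi)$, and set
$$L_j=C_0j2^j,\qquad K_j=\{k>2N:\ u_{k^2}\geq L_j\hbox{ and }u_{(k+1)^2}\geq L_j\}.$$
Fix $j$. We claim that $E=\bigcup_{k\notin K_j}I_k$ has lower density zero. Let $n\in I_k$, where $k\notin K_j$ is large. There are $n'\in\{k^2,(k+1)^2\}$ and $r\geq1$ with $\Phi(r)<L_j(n')^{\kappa/2}w_{n'}(r)$. By Lemma \ref{onesided},
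$$u_m<e(n'/m)^{\kappa/2}L_j\leq3L_j\quad\hbox{for all }m\in J(n',r).$$
The set $J(n',r)$ has at least $\sqrt n$ elements and lies in $[n-5\sqrt n,n+5\sqrt n]$. Since $\{m:u_m<3L_j\}$ has lower density zero, the claim follows from Lemma \ref{dens}.

Hence Proposition \ref{glue} applies. By Lemma \ref{sumblocks}, the function it provides satisfies $M_p(f,r)\leq\sum_jjC_0L_j^{-1}\Phi(r)=\Phi(r)$ for all $r\geq1$.
\end{proof}

We can now answer the question of \cite{BB,GMP}.

\begin{theorem}\label{critical}
Let $1\leq p\leq\infty$. For any function $\varphi$ tending to infinity, there is a $D$-distributionally irregular entire function $f$ with
$$M_p(f,r)\leq\varphi(r)\frac{e^r}{r^{1/(2\min(2,p))}}\quad\hbox{for all large }r.$$
The function $\varphi$ cannot be replaced by a constant.
\end{theorem}

\begin{proof}
Put $b=1/(2\min(2,p))=(1-\kappa)/2$ and $\Phi_0(r)=e^rr^{-b}$. By Stirling's formula,
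$$u_n(\Phi_0)=n!\,n^{-\kappa/2}\Big(\frac e{n+b}\Big)^{n+b}\longrightarrow\sqrt{2\pi}.$$
By Theorem \ref{criterion} this proves the last assertion, which is also Theorem \ref{thmGMP}(2). For the first one we may assume $\varphi\geq1$. For any $r_0$, the quantity $n^{-\kappa/2}\Phi_0(r)/w_n(r)$ tends to infinity uniformly on $[1,r_0]$. Thus $\liminf_nu_n(\varphi\Phi_0)\geq\sqrt{2\pi}\inf_{r\geq r_0}\varphi(r)$. It follows that $u_n(\varphi\Phi_0)\to\infty$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Growth of distributionally irregular harmonic functions}\label{secharm}
From now on $N\geq3$. The real harmonic functions on $\mathbb{R}^N$ carry the topology of locally uniform convergence, and $M_p(h,r)$ is the $L^p$-norm of $\xi\mapsto h(r\xi)$ for the normalized measure $\sigma$ on the unit sphere. We set $\nu=(N-2)/2$ and $d\mu(\theta)=\sin^{2\nu}\theta\,d\theta$ on $[0,\pi]$. The exponents of the introduction become
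$$\alpha=\frac\nu2+\frac{2\nu+1}{2\min(2,p)},\qquad p_c=\frac{2\nu+1}{\nu+1}\in(1,2).$$
For $r\geq1$ let
$$\Psi(r)=\begin{cases}e^rr^{-\alpha}&\hbox{if }p<p_c,\\e^rr^{-(N-1)/2}(\log2r)^{-1/q}&\hbox{if }p=p_c,\\e^rr^{-(N-1)/2}&\hbox{if }p>p_c.\end{cases}$$
Since $\alpha\leq(N-1)/2$ for $p\geq p_c$, we always have $\Psi(r)\lesssim e^rr^{-\alpha}$.

\subsection{Lower estimates}
We restrict harmonic functions to the complexified $x_1$-axis.

\begin{lemma}\label{axis}
Let $h$ be harmonic on $\mathbb{R}^N$. Then $t\mapsto h(t,0,\dots,0)$ extends to an entire function $f$ with $M_\infty(f,r)\lesssim M_1(h,2r)$ for all $r>0$. Moreover, let $1\leq p\leq2$.
\begin{enumerate}
\item If $M_p(h,r)\leq e^rr^{-\alpha}$ for $r\geq1$, then $M_p(f,r)\lesssim e^rr^{-1/(2p)}$ for $r\geq1$.
\item If $M_p(h,r)\leq\Psi(r)$ for $r\geq1$, then $M_1(f,r)\lesssim e^rr^{-1/2}$ for $r\geq1$.
\end{enumerate}
\end{lemma}

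\begin{proof}
With $\xi_1=\cos\theta$, $0\leq\theta\leq\pi$, the Poisson formula reads, for $-1<\lambda<1$,
$$f(r\lambda)=\int h(r\xi)P(\lambda,\theta)\,d\sigma(\xi),\qquad P(\lambda,\theta)=\frac{1-\lambda^2}{(1-\lambda e^{i\theta})^{\nu+1}(1-\lambda e^{-i\theta})^{\nu+1}}.$$
The kernel is holomorphic for $|\lambda|<1$ and bounded for $|\lambda|\leq1/2$, which proves the first statement. Let $r\geq2$ and $\lambda=(1-1/r)e^{i\phi}$ with $0\leq\phi\leq\pi$. Then
\begin{gather*}
|1-\lambda^2|\lesssim\sin\phi+r^{-1},\qquad|1-\lambda e^{-i\theta}|\gtrsim|\phi-\theta|+r^{-1},\\
|1-\lambda e^{i\theta}|=|e^{-i\theta}-\lambda|\gtrsim\sin\theta+\sin\phi+r^{-1},
\end{gather*}
and therefore
\begin{equation}\label{kernel}
|P(\lambda,\theta)|\lesssim(\sin\theta+\sin\phi+r^{-1})^{-\nu}\,(|\phi-\theta|+r^{-1})^{-\nu-1}.
\end{equation}
As $|f(\bar z)|=|f(z)|$, the upper half-plane is all we need to consider.

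\textit{Away from the real axis.} Let $g(\theta)$ be the mean of $|h(r\xi)|$ over $\{\xi_1=\cos\theta\}$, so that $\Vert g\Vert_{L^p(\mu)}\lesssim M_p(h,r)$. Put
$$U(\theta)=g(\theta)(\sin\theta+r^{-1/2})^{-\nu}\sin^{2\nu}\theta,\qquad\Lambda_r=\{\phi\in[0,\pi]:\sin\phi\geq r^{-1/2}\}.$$
By (\ref{kernel}), for $\phi\in\Lambda_r$,
$$|f((r-1)e^{i\phi})|\lesssim\int_0^\pi U(\theta)(|\phi-\theta|+r^{-1})^{-\nu-1}d\theta.$$
Young's inequality gives, for $m=p$ and for $m=1$,
\begin{equation}\label{young}
\Vert f((r-1)e^{i\phi})\Vert_{L^m(\Lambda_r,d\phi)}\lesssim r^\nu\Vert U\Vert_{L^m(d\theta)}.
\end{equation}
Since $p\leq2$,
$$\int_0^\pi U^pd\theta\leq\int_0^\pi g^p(\sin\theta+r^{-1/2})^{\nu(p-2)}d\mu\lesssim r^{\nu(2-p)/2}M_p(h,r)^p.$$
Under either hypothesis $M_p(h,r)\lesssim e^rr^{-\alpha}$, where $\alpha=\frac\nu2+\frac\nu p+\frac1{2p}$. Taking $r=s+1$ we deduce
\begin{equation}\label{outside}
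\int_{\Lambda_s}|f(se^{i\phi})|^pd\phi\lesssim e^{ps}s^{-1/2}\qquad(s\geq1).
\end{equation}

\textit{Near the real axis.} Let $x\geq256$, and consider the disc with center $z_0=x+3i\sqrt x$ and radius $\sqrt x$. Its points satisfy $\operatorname{Im}z\geq|z|^{1/2}$, $|z|-\operatorname{Re}z\leq16$ and $||z|-x|\leq2\sqrt x$. By subharmonicity and (\ref{outside}),
$$|e^{-z_0}f(z_0)|^p\lesssim\frac1x\int_{x-2\sqrt x}^{x+2\sqrt x}s^{-1/2}\,s\,ds\lesssim1.$$
The first statement of the lemma controls $f$ on bounded sets and shows that $f$ has exponential type. So $|e^{-z}f(z)|\lesssim1$ on the whole boundary of $\Omega=\{x+iy:x>0,\ |y|<3\sqrt x\}$. This domain lies in the sector $|\arg(z+3)|\leq\pi/4$. We apply the maximum principle to $e^{-z}f(z)\exp(-\varepsilon(z+3)^{3/2})$ and let $\varepsilon\to0$, to get $|e^{-z}f(z)|\lesssim1$ on $\Omega$. The same holds for $f(-z)$. Hence
\begin{equation}\label{inside}
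|f(se^{i\phi})|\lesssim e^s\quad\hbox{for }s\geq1\hbox{ and }\phi\in[0,\pi]\setminus\Lambda_s.
\end{equation}
This set of angles has length $\lesssim s^{-1/2}$, so (\ref{outside}) and (\ref{inside}) prove (1).

For (2), H\"older's inequality gives $\Vert U\Vert_{L^1(d\theta)}\lesssim M_p(h,r)\Vert(\sin\theta+r^{-1/2})^{-\nu}\Vert_{L^q(\mu)}$. The conjugate exponent of $p_c$ is $(2\nu+1)/\nu$, and thus
$$\Vert(\sin\theta+r^{-1/2})^{-\nu}\Vert_{L^q(\mu)}\lesssim\begin{cases}r^{\nu/2-(2\nu+1)/(2q)}&\hbox{if }p<p_c,\\(\log2r)^{1/q}&\hbox{if }p=p_c,\\1&\hbox{if }p>p_c.\end{cases}$$
In each case $r^\nu\Vert U\Vert_{L^1(d\theta)}\lesssim e^rr^{-1/2}$. Now (2) follows from (\ref{young}) with $m=1$ and (\ref{inside}).
\end{proof}

\begin{theorem}\label{harmlower}
Let $1\leq p\leq\infty$ and let $h$ be harmonic on $\mathbb{R}^N$.
\begin{enumerate}
\item If $M_p(h,r)=O(e^rr^{-\alpha})$, then $h$ is not distributionally irregular for $\partial_1$.
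\item If $M_p(h,r)=O(\Psi(r))$, then $h$ is not irregular for $\partial_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two rates are the same for all $p\geq2$, so we may assume $p\leq2$. Fix $R\geq1$. In this proof the constants may also depend on $h$ and $R$. For $|y|\leq R$ let $h_y=h(\cdot+y)$. We argue as in \cite[Lemma 4.2]{GMP}. If $r\geq R$ and $H$ is the Poisson integral of the subharmonic function $|h|^p$ in the ball of radius $r+R$, then Harnack's inequality gives
$$M_p(h_y,r)^p\leq H(y)\lesssim H(0)=M_p(h,r+R)^p.$$
So the functions $h_y$ satisfy the hypothesis uniformly for $|y|\leq R$ and $r\geq1$. Let $f_y$ be associated with $h_y$ by Lemma \ref{axis}. Then $f_y^{(n)}(0)=\partial_1^nh(y)$. Recall also that $w_n(n)\gtrsim e^nn^{-1/2}$.

In case (2) we get $|\partial_1^nh(y)|\leq M_1(f_y,n)/w_n(n)\lesssim1$. The orbit of $h$ is therefore bounded.

In case (1), Lemma \ref{onesided} with $r=n$ shows that the average of $|\partial_1^mh(y)|$ over $n\leq m\leq n+\sqrt n$ is $\lesssim1$. Tiling the positive integers by such intervals, we obtain $\sum_{m=1}^n|\partial_1^mh(y)|\lesssim n$. We integrate over $|y|\leq R$ and use the mean value property:
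$$\sum_{m=1}^nM_\infty(\partial_1^mh,R/2)\lesssim n\qquad(n\geq1).$$
Hence $M_\infty(\partial_1^mh,R/2)$ cannot tend to infinity along a set of upper density one.
\end{proof}

\subsection{Optimality of the estimates}
Write $x=(x_1,x')\in\mathbb{R}^N$, with $x_1=r\cos\theta$ and $\rho=|x'|=r\sin\theta$. For an entire function $f$ with real coefficients, consider the Laplace integral
$$Wf(x)=\int_{S^{N-2}}f(x_1+i\,x'\cdot\omega)\,d\omega=c_N\int_{-1}^1f(x_1+i\rho t)(1-t^2)^{\nu-1}dt,$$
where $d\omega$ is the normalized measure. Each function $f(x_1+i\,x'\cdot\omega)$ is harmonic. So $Wf$ is a real harmonic function, with $\partial_1Wf=WDf$ and $Wf(t,0,\dots,0)=f(t)$. By Lemma \ref{axis},
$$M_\infty(Wf,r)\leq M_\infty(f,r)\lesssim M_\infty(Wf,2r).$$
Thus $W$ preserves irregularity and distributional irregularity. The next lemma estimates its action on blocks.

\begin{lemma}\label{lift}
Let $k\geq1$, let $Q$ be a real polynomial of degree at most $2k$ and let $G$ be a positive function on $[0,\pi]$. Assume that, for $t\geq0$ and $\theta,\theta'\in[0,\pi]$,
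$$|Q(te^{i\theta})|\lesssim\max(1,t)^{2k}(1+k|1-t|)^NG(\theta),\qquad G(\theta')\leq(1+k|\theta-\theta'|)^NG(\theta).$$
Then, for $1\leq p\leq\infty$ and $r\geq1$,
$$M_p(WF_k[Q],r)\lesssim k^{-1}e^{r-|\sqrt r-k|/2}\,[G]_k,\quad\hbox{where }[G]_k=\Vert(1+k^2\sin\theta)^{-\nu}G\Vert_{L^p(\mu)}.$$
\end{lemma}

\begin{proof}
Put $F=F_k[Q]$ and $\Delta(s)=|\sqrt s-k|$. From $n!\geq\sqrt n(n/e)^n$ and $\log(s/k^2)\leq2(\sqrt s/k-1)$ we get
$$w_{k^2}(s)\leq k^{-1}e^{s-\Delta(s)^2},\qquad\max(1,s/k^2)^{2k}\leq e^{4\Delta(s)}.$$
Moreover $1+k|1-s/k^2|\leq(1+\Delta(s))^2$. Consequently
\begin{equation}\label{pointF}
|F(se^{\pm i\theta})|\lesssim k^{-1}e^{s-\Delta(s)}G(\theta)\qquad(s\geq0).
\end{equation}

\textit{Case $\rho\geq1$.} With $\zeta=re^{i\theta}$ we have
$$WF(x)=\frac{c_N}{i\rho^{2\nu-1}}\int_{[\bar\zeta,\zeta]}F(z)\big((z-\zeta)(z-\bar\zeta)\big)^{\nu-1}dz.$$
The integrand is holomorphic off the two half-lines $\{x_1+iy:|y|\geq\rho\}$, and $\nu-1>-1$. So we may move the path to $[\bar\zeta,0]\cup[0,\zeta]$. For $z=(r-t)e^{i\theta}$, $0\leq t\leq r$, we have $|z-\zeta|=t$ and $\rho\leq|z-\bar\zeta|\leq2\rho(1+t)$, and the other segment is symmetric. Using (\ref{pointF}) and $\Delta(r-t)\geq\Delta(r)-\sqrt t$, we obtain
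$$|WF(x)|\lesssim\frac{e^{r-\Delta(r)}G(\theta)}{k\rho^\nu}\int_0^re^{-t+\sqrt t}\,t^{\nu-1}(1+t)^\nu dt\lesssim\frac{e^{r-\Delta(r)}G(\theta)}{k\rho^\nu}.$$

\textit{Case $\rho<1$.} The points $x_1+i\rho t$, $|t|\leq1$, have the form $se^{\pm i\theta'}$ with $r-1\leq s\leq r$ and $|\theta-\theta'|\leq2/r$. Since $k/r\leq k/\sqrt r\leq1+\Delta(r)$, we have $G(\theta')\lesssim(1+\Delta(r))^NG(\theta)$, and (\ref{pointF}) applies directly.

In both cases
$$|WF(x)|\lesssim k^{-1}e^{r-\Delta(r)}(1+\Delta(r))^N(1+\rho)^{-\nu}G(\theta).$$
Finally $1+k^2\sin\theta\leq(1+\Delta(r))^2(1+\rho)$, and the powers of $1+\Delta(r)$ are absorbed by $e^{\Delta(r)/2}$.
\end{proof}

\begin{theorem}\label{harmupper}
Let $1\leq p\leq\infty$. For any function $\varphi$ tending to infinity, there is a $\partial_1$-distributionally irregular harmonic function $h$ on $\mathbb{R}^N$ with $M_p(h,r)\leq\varphi(r)e^rr^{-\alpha}$ for all large $r$.
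\end{theorem}

\begin{proof}
We apply Lemma \ref{lift} to the polynomials $Q_k$ of Subsection \ref{subblocks}.

\textit{Case $2\leq p\leq\infty$.} By (\ref{estS}) we can take $G(\theta)=\sqrt k(\sin\theta+1/k)^N$. We have
\begin{equation}\label{pole}
(\sin\theta+1/k)^N\lesssim(\sin\theta+1/k)^{2\nu}\lesssim k^{-2\nu}(1+k^2\sin\theta)^\nu,
\end{equation}
so $[G]_k\lesssim k^{1/2-2\nu}=k^{1-2\alpha}$. This is the purpose of the factor $(1-z^2)^N$: it removes the peaks of $WF_k$ on the axis.

\textit{Case $1\leq p<2$.} By (\ref{estB}) we can take $G(\theta)=k(1+k\theta)^{-N}$. Then
$$[G]_k^p\leq k^{p-2\nu p}\int_0^\pi(1+k\theta)^{-Np}\theta^{\nu(2-p)}d\theta\lesssim k^{p-\nu p-2\nu-1},$$
and again $[G]_k\lesssim k^{1-2\alpha}$.

Since $\sqrt r\leq k(1+|\sqrt r-k|)$, in both cases
$$M_p(WF_k,r)\lesssim e^rr^{-\alpha}e^{-|\sqrt r-k|/4}\qquad(r\geq1).$$
We may assume $\varphi\geq1$. The sums $\sum_{k\geq m}e^{-|\sqrt r-k|/4}$ are uniformly bounded, and they tend to $0$ as $m\to\infty$, uniformly for bounded $r$. Hence there are integers $k_j>2N$ with
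$$\sum_{k\geq k_j}M_p(WF_k,r)\leq\frac{\varphi(r)}{j2^j}\,e^rr^{-\alpha}\qquad(r\geq1).$$
Let $f$ be given by Proposition \ref{glue} for $K_j=\{k:k\geq k_j\}$. Then $h=Wf$ has the required properties.
\end{proof}

\begin{remark}\label{remhc}
{\rm For $p<p_c$ we have $\alpha>(N-1)/2$, whereas no $\partial_1$-hypercyclic function satisfies $M_1(h,r)=O(e^rr^{-(N-1)/2})$. To check the latter, let $f$ be as in Lemma \ref{axis}, and let $nY$ be a random variable with density $t^ne^{-t}/n!$ on $(0,\infty)$. Since $\mathbb{E}Y^{j}=(n+j)!/(n!\,n^{j})$, Cauchy's formula gives
$$(1-\partial_1^2)^N\partial_1^nh(0)=\frac1{2\pi w_n(n)}\int_{-\pi}^\pi f(ne^{i\phi})e^{-in\phi}\,\mathbb{E}(1-Y^2e^{-2i\phi})^Nd\phi.$$
As $\mathbb{E}|Y^2-1|^N\lesssim n^{-N/2}$, the modulus of the expectation is $\lesssim(|\sin\phi|+n^{-1/2})^N\lesssim(|\sin\phi|+n^{-1})^\nu$. By (\ref{kernel}) with $r=n+1$, the modulus of the left-hand side is $\lesssim n^\nu M_1(h,n+1)/w_n(n)$. Under the stated growth condition, a nonzero continuous functional is thus bounded on the orbit of $h$.}
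\end{remark}

\section{Irregular harmonic functions: the critical exponent}\label{secirr}
It remains to show that assertion (2) of Theorem \ref{harmlower} is sharp. One large coefficient in each window is now enough. Long blocks are the cheapest for $p<p_c$ and short blocks for $p>p_c$. For $p=p_c$ all lengths have the same cost, and averaging over them gains a logarithm.

\begin{lemma}\label{peak}
Let $p_c\leq p\leq\infty$. For every large $k$ there is a real polynomial $P_k$ of degree at most $2k$, whose largest coefficient has modulus in $[1/N,2^N]$, such that
$$M_p(WF_k[P_k],r)\lesssim\Psi(r)e^{-|\sqrt r-k|/4}\qquad(r\geq1).$$
\end{lemma}

\begin{proof}
For $p>p_c$ take $P_k=(1-z^2)^N$. By (\ref{estzero}), Lemma \ref{lift} applies with $G(\theta)=(\sin\theta+1/k)^N$, and (\ref{pole}) gives $[G]_k\lesssim k^{-2\nu}$.

For $p=p_c$ let $d$ be the largest integer with $3^d\leq2k/N$, and put
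$$P_k(z)=\frac1d\sum_{i=1}^dz^{k-N(3^i-1)/2}B_{3^i}(z).$$
The coefficients of $P_k$ lie in $[0,1]$. The coefficient of $z^k$ is the average of the central coefficients of the $B_{3^i}$. Each of them is at least $1/N$, because it is the largest of at most $N3^i$ numbers with sum $3^i$. Since $\sum_{i=1}^d3^i(1+3^i\theta)^{-N}\lesssim\min(k,1/\theta)$, the estimate (\ref{estB}) shows that Lemma \ref{lift} applies with $G(\theta)=d^{-1}(\theta+1/k)^{-1}$. Now $\nu(2-p)-p=-1$, so that
$$[G]_k^p\leq d^{-p}k^{-2\nu p}\int_0^\pi\frac{d\theta}{\theta+1/k},\qquad\hbox{whence}\qquad[G]_k\lesssim k^{-2\nu}(\log k)^{-1/q}.$$
In both cases the result follows from Lemma \ref{lift}, using $\sqrt r\leq k(1+|\sqrt r-k|)$ and $\log2r\lesssim(1+|\sqrt r-k|)\log k$.
\end{proof}

\begin{theorem}\label{irregular}
Let $1\leq p\leq\infty$. For any function $\varphi$ tending to infinity, there is a $\partial_1$-irregular harmonic function $h$ on $\mathbb{R}^N$ with $M_p(h,r)\leq\varphi(r)\Psi(r)$ for all large $r$.
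\end{theorem}

\begin{proof}
For $p<p_c$ this is contained in Theorem \ref{harmupper}. Let $p\geq p_c$ and assume $\varphi\geq1$. By Lemma \ref{peak} we can choose integers $k_j\geq2k_{j-1}+2$ such that
$$M_p(WF_{k_j}[P_{k_j}],r)\leq\frac{\varphi(r)\Psi(r)}{j2^j}\qquad(r\geq1).$$
Let $f=\sum_jjF_{k_j}[P_{k_j}]$. By (\ref{coeff}), the sequence $(f^{(m)}(0))$ is unbounded and satisfies $|f^{(m)}(0)|\lesssim m$. As in (\ref{small}), $D^nf\to0$ along $n=\lfloor k_j^2/2\rfloor$. So $f$ is irregular, and $h=Wf$ is the desired function.
\end{proof}

\noindent\textbf{Concluding remark.} Theorems \ref{criterion} and \ref{critical} settle the growth problem for distributionally irregular entire functions. Theorems \ref{harmlower}, \ref{harmupper} and \ref{irregular} give the critical rates of harmonic functions for every $p$ and, by symmetry, for every $\partial/\partial x_k$. We have not addressed the derivatives of higher order, for which \cite{GMP} gives estimates in the supremum norm.

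\end{document}
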